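\documentclass[10pt,a4paper]{article}
\usepackage[scale=0.72]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{prethm}{Theorem}
\renewcommand{\theprethm}{\Alph{prethm}}
\newtheorem{prelem}[prethm]{Lemma}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\hideg}{deg_{hi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\gt}{\mathbin{\widehat{\otimes}}}
\newcommand{\bc}{\overline{c}}
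\newcommand{\be}{\overline{e}}
\newcommand{\bg}{\overline{g}}

\title{\Large\textbf{A short proof of scalar curvature rigidity\\
for maps of non-zero higher degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tony extended the scalar curvature rigidity theorem of Goette and Semmelmann to
spin maps $f\colon M\to N$ with $\chi(N)\cdot\hideg(f)\neq0$, where $\hideg$ is
the higher mapping degree. We give a short proof of his theorem in full
generality. The index formula is obtained by comparing $M$ with the product of
$N$ and a regular fiber: one explicit $2\times2$ potential shows that the two
indices agree, and Hodge theory computes the index of the product. The analysis
of almost harmonic sections is replaced by completing a square. All manifolds in
the proof are closed.
\end{abstract}

{\footnotesize\noindent\textbf{\textit{Keywords---}} scalar curvature, rigidity,
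higher mapping degree, Dirac operator, spectral gap}

\section{Introduction and main results}

By a theorem of Llarull \cite{Lla98}, a closed connected spin manifold of
dimension $n\geq3$ with $\scal\geq n(n-1)$ maps to the round $n$-sphere with
non-zero degree and without increasing areas only if the map is an isometry.
Goette and Semmelmann \cite{GS02} treated targets with non-negative curvature
operator and non-zero Euler characteristic, and maps of non-zero $\hat A$-degree.
Tony \cite{Ton25} removed their orientability assumption and replaced the
$\hat A$-degree by the higher degree $\hideg(f)$, the index of a regular fiber
with coefficients in the maximal group $C^*$-algebra of $\pi_1(M)$
(Definition~\ref{def:degree}). This covers, for instance, the projection
$S^{2n}\times T^k\to S^{2n}$. The purpose of this article is to give a simpler
proof of his result.

A smooth map $f\colon M\to N$ is \emph{spin} if $w_i(TM)=f^*w_i(TN)$ for $i=1,2$,
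and \emph{area non-increasing} if $\|df(v)\wedge df(w)\|\leq\|v\wedge w\|$ for all
$x\in M$ and $v,w\in T_xM$.

\begin{prethm}[{\cite[Theorem A]{Ton25}}; see Theorem~\ref{thm:rigidity}]
\label{thmA}
Let $(M^{n+k},g)$ and $(N^n,\bg)$ be closed connected Riemannian manifolds, where
$N$ has non-negative curvature operator. Let $f\colon M\to N$ be an area
non-increasing spin map with
\[
  \chi(N)\cdot\hideg(f)\neq0\in\KO_k(C^*\pi_1(M))
  \qquad\text{and}\qquad \scal_M\geq\scal_N\circ f .
\]
Then $\scal_M=\scal_N\circ f$. Furthermore, $f$ is a Riemannian submersion in each
of the following cases:
\begin{enumerate}
\item[\textup{(a)}] $\scal_N>2\Ric_N>0$;
\item[\textup{(b)}] $\Ric_N>0$ and $f$ is distance non-increasing.
\end{enumerate}
\end{prethm}

\subsection{Outline of the proof of Theorem \ref{thmA}}

Let $D_{\mathcal L}$ be the Dirac operator of the spinor bundle of $f$, twisted by
the Mishchenko bundle of $M$. The curvature estimate of Goette and Semmelmann gives
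$D_{\mathcal L}^2\geq\nabla^*\nabla+h$ for a smooth function $h\geq0$, and all
conclusions of Theorem~\ref{thmA} follow by linear algebra from $h\equiv0$. Two
more facts are needed.

\begin{prethm}[{\cite[Theorem B]{Ton25}}; see Theorem~\ref{thm:index}]\label{thmB}
For a spin map $f\colon M\to N$ of closed connected manifolds,
$\ind D_{\mathcal L}=\chi(N)\cdot\hideg(f)$.
\end{prethm}

Let $F$ be a regular fiber. Over a small ball in $N$, the map $f$ looks like the
projection $N\times F\to N$. Outside this ball, $N$ has a vector field without
zeros. On the disjoint union of $M$ and $N\times F$ we form a potential which
exchanges the two manifolds over the ball and is Clifford multiplication by the
vector field elsewhere. A large multiple of it makes the Dirac operator
invertible, so the two indices are equal. On $N\times F$, the factor $\chi(N)$
appears as the signed count of harmonic forms on $N$.

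\begin{prelem}[see Lemma~\ref{lem:gap}]\label{lemC}
On a bundle of Hilbert $C^*$-modules with metric connection over a closed
connected manifold, $\nabla^*\nabla+h$ has a positive lower bound for every smooth
function $h\geq0$ that is not identically zero.
\end{prelem}

If $h\not\equiv0$, then $D_{\mathcal L}$ is invertible by Lemma~\ref{lemC}, which
contradicts Theorem~\ref{thmB}.

\subsection{Relation to earlier work}

The proof in \cite{Ton25} has two long parts. The first derives
Theorem~\ref{thmB} from a cut-and-paste theorem on non-compact manifolds, normal
forms of a vector field at its zeros, the harmonic oscillator, the
Poincar\'e--Hopf theorem and bordism invariance. The second constructs almost
harmonic sections and shows that their length is almost constant, using Sobolev
estimates, Moser iteration and the Poincar\'e inequality. We use none of these
tools. From higher index theory we need only the formal properties (I1)--(I3) of
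Section~\ref{sec:index-prelim}.

Our main contribution is the proof of Theorem~\ref{thmB}. It keeps from
\cite{Ton25} the spinor bundle and the perturbation by a vector field on $N$, a
device that goes back to Witten \cite{Wit82}. The equality of the two indices is
an instance of the relative index principle \cite{GL83,Bun95}, which we prove
directly in the case at hand. Operators that exchange two copies of a region
occur in Bunke's proof of that principle \cite{Bun95}, and potentials built from
a cut-off involution occur in \cite{CZ24}.

Lemma~\ref{lemC} is in substance due to Schick \cite{Sch21}, who treats
$h=\scal/4$ on twisted spinor bundles by means of a cut-off function and the
Poincar\'e inequality. We observe that such a gap yields the submersion statement
as well as the equality of scalar curvatures, and we prove it by the classical
vector field argument for Hardy inequalities. Low-energy spinors are also handled
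through a Kato inequality by Wang and Zhu \cite{WZ24}, and through states and the
Poincar\'e inequality in Tony's recent work on bands \cite{Ton26}. The latter
already avoids Moser iteration in its setting. The pointwise computations in
Section~\ref{sec:rigidity} are those of \cite{GS02}, included for completeness.
Riedler and Tony \cite{RT26} use the methods of \cite{Ton25} to show that the
submersion in Theorem~\ref{thmA} is locally a Riemannian product. We do not
revisit that refinement.

\subsection{Structure}

Section~\ref{sec:prelim} fixes the definitions. Lemma~\ref{lemC},
Theorem~\ref{thmB} and Theorem~\ref{thmA} are proved in Sections~\ref{sec:gap},
\ref{sec:index} and~\ref{sec:rigidity}, respectively.

\section{Preliminaries}\label{sec:prelim}

We work over $\R$; complexification gives the Real objects of \cite{Ton25}. We put
$m=n+k$ and assume $k\geq0$, since otherwise the regular fibers are empty and the
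higher degree is zero.

\subsection{Dirac operators and the higher index}\label{sec:index-prelim}

Let $\A$ be a graded unital real $C^*$-algebra. An \emph{$\A$-linear Dirac bundle}
is a graded bundle of finitely generated projective Hilbert $\A$-modules over a
Riemannian manifold, with an even metric connection and a parallel Clifford
multiplication $c$. Here $c(v)$ is odd, $\A$-linear and skew-adjoint, and
$c(v)^2=-\|v\|^2$. Its Dirac operator is $\sum_ic(e_i)\nabla_{e_i}$. For a section
$u$ we write $|u|^2=\langle u,u\rangle$ and $|u|^2_{L^2}=\int|u|^2$. These take
values in $\A$, and inequalities between them refer to the order of $\A$.

An odd self-adjoint regular operator $D$ with compact resolvent on a countably
generated graded Hilbert $\A$-module $H$ has an index $\ind D\in\KO_0(\A)$. The
closure of a Dirac operator on a closed manifold is such an operator. We use the
following standard properties; see \cite{MF80,Kas81,BJ83,Ebe16}.
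\begin{enumerate}
\item[(I1)] The index is additive under direct sums. If $H^{\mathrm{op}}$ denotes
$H$ with the opposite grading, then $-D$ on $H^{\mathrm{op}}$ has index $-\ind D$.
\item[(I2)] The index is unchanged when a bounded odd self-adjoint operator is
added to $D$. For Dirac operators on a closed manifold, it is constant under
smooth deformations of the metric and the Dirac bundle.
\item[(I3)] If $\langle Du,Du\rangle\geq\varepsilon\langle u,u\rangle$ on a core of
$D$ for some $\varepsilon>0$, then $D$ is invertible and $\ind D=0$.
\end{enumerate}
Below, $\A=\Cl_k\otimes A$ for an ungraded unital real $C^*$-algebra $A$, so that
$\KO_0(\A)=\KO_k(A)$.

\subsection{The spinor bundle of a spin map}

Let $\Cl_{m,n}$ be the Clifford algebra of $\R^m\oplus\R^n$ in which unit vectors
of $\R^m$ have square $-1$ and unit vectors of $\R^n$ have square $+1$, and let
$\Cl_k=\Cl_{k,0}$. Write $\R^m=\R^n\oplus\R^k$. Then $\Cl_{m,n}$ acts on the graded
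Hilbert $\Cl_k$-module $\Sigma=\Lambda\R^n\gt\Cl_k$ by
\begin{equation}\label{eq:action}
  (v,v';w)\longmapsto (v\wedge{}-\iota_v)\gt1+1\gt v'+(w\wedge{}+\iota_w)\gt1 .
\end{equation}
Let $G\subset\Cl_{m,n}$ be the group generated by $-1$ and the products of two unit
vectors from $\R^m\cup\R^n$. It acts unitarily on $\Sigma$ and is a double cover of
$\mathrm S(\mathrm O(m)\times\mathrm O(n))$.

A \emph{spin structure} on $f\colon M\to N$ consists of an orientation of
$TM\oplus f^*TN$ and a lift of the bundle of positively oriented pairs of
orthonormal frames of $TM$ and $f^*TN$ to a principal $G$-bundle $P$. It exists
exactly when $f$ is spin \cite[Satz 2.2]{Bau81}, and we fix one. The
Levi-Civita connections of $M$ and $N$ make
\[
  S=P\times_G\Sigma
\]
a $\Cl_k$-linear Dirac bundle. Besides $c$, it carries a parallel Clifford
multiplication $\bc$ by $f^*TN$. The map $\bc(w)$ is odd and self-adjoint,
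anticommutes with every $c(v)$, and satisfies $\bc(w)^2=\|w\|^2$. The bundle used in
\cite{Ton25} is $P\times_G\Cl_{m,n}$, which corresponds to $S$ under the Morita
equivalence $\Sigma$.

If $E\to M$ is a bundle of finitely generated projective Hilbert $A$-modules with a
metric connection, we put $S_E=S\otimes E$ and denote its Dirac operator by $D_E$.

\subsection{Regular fibers and the higher degree}

Let $p$ be a regular value of $f$ and $F=f^{-1}(p)$. Choose an orthonormal basis
$\be_1,\dots,\be_n$ of $T_pN$. Lift it by $df$ to the normal bundle of $F$, and let
$\nu_1,\dots,\nu_n$ be the Gram--Schmidt orthonormalization of the lift. An
orthonormal frame $e$ of $TF$ is declared positive if $(\nu,e;\be)$ is positive.
The part of $P$ lying over these frames is a principal $\Spin(k)$-bundle, the
\emph{induced spin structure} of $F$. Let $SF$ be its $\Cl_k$-linear spinor bundle.
As $\Spin(k)$ acts only on the second factor of $\Sigma$, we get an even isometry
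\begin{equation}\label{eq:restriction}
  S|_F\cong\Lambda T_pN\gt SF .
\end{equation}
By \eqref{eq:action}, it takes $c(\nu_i)$ to $(\be_i\wedge{}-\iota_{\be_i})\gt1$,
takes $\bc(\be_i)$ to $(\be_i\wedge{}+\iota_{\be_i})\gt1$, and takes $c(v)$ to
$1\gt c(v)$ for $v\in TF$.

For $k=0$, the orientation is a sign at each point of $F$, and $SF$ is an even or an
odd line accordingly. At a negative point one obtains \eqref{eq:restriction} from
the frame with $-\nu_1$ in place of $\nu_1$, because this sign change turns the
graded $\Cl_{n,n}$-module $\Lambda\R^n$ into its opposite.

We write $D_{F,E}$ for the Dirac operator of $SF\otimes E|_F$. The \emph{Mishchenko
bundle} is the flat bundle $\mathcal L=\widetilde M\times_{\pi_1(M)}C^*\pi_1(M)$.

\begin{defi}[\cite{Ton25}]\label{def:degree}
The \emph{higher degree} of $f$ is
$\hideg(f)=\ind D_{F,\mathcal L}\in\KO_k(C^*\pi_1(M))$.
\end{defi}

This class does not depend on $p$. We will not need that fact, since the proofs
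below work for every regular value.

\section{A spectral gap}\label{sec:gap}

\begin{lem}\label{lem:gap}
Let $M$ be a closed connected Riemannian manifold and $h\geq0$ a smooth function
with $h\not\equiv0$. There is an $\varepsilon>0$ such that
\[
  |\nabla u|^2_{L^2}+\int_Mh\,|u|^2\;\geq\;\varepsilon\,|u|^2_{L^2}
\]
for all smooth sections $u$ of any bundle of Hilbert $\A$-modules with metric
connection over $M$.
\end{lem}

\begin{proof}
Let $a>0$ be the mean value of $h$. Since $a-h$ has mean zero, the scalar Poisson
equation provides a gradient field $X$ with $\dv X=a-h$. Choose $s\in(0,1]$ with
$s\|X\|^2\leq a/2$ on $M$. Expanding the square and using the divergence theorem, we
find
\begin{align*}
  0\leq|\nabla u+sX^\flat\otimes u|^2_{L^2}
  &=|\nabla u|^2_{L^2}+\int_M\Big(s\,X\big(|u|^2\big)+s^2\|X\|^2|u|^2\Big)\\
  &=|\nabla u|^2_{L^2}+\int_M\big(sh-sa+s^2\|X\|^2\big)|u|^2\\
  &\leq|\nabla u|^2_{L^2}+\int_M\big(h-\tfrac12sa\big)|u|^2 .
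\end{align*}
So we may take $\varepsilon=sa/2$.
\end{proof}

\section{The index theorem}\label{sec:index}

Theorem~\ref{thmB} is the case $E=\mathcal L$ of the following statement.

\begin{thm}\label{thm:index}
Let $f\colon M\to N$ be a spin map of closed connected Riemannian manifolds and $E$
a bundle of finitely generated projective Hilbert $A$-modules over $M$ with a metric
connection. For every regular fiber $F=f^{-1}(p)$,
\[
  \ind D_E=\chi(N)\cdot\ind D_{F,E}\in\KO_k(A).
\]
\end{thm}

\begin{proof}
Equip $M'=N\times F$ with the product metric and the Dirac bundle
$S'=\Lambda TN\gt(SF\otimes E|_F)$, where each factor is pulled back to $M'$. A vector
$(v,v')\in TN\oplus TF$ acts by $(v\wedge{}-\iota_v)\gt1+1\gt c(v')$, so the Dirac
operator is
\[
  D'=(d+d^*)\gt1+1\gt D_{F,E}.
\]
This bundle also has a second Clifford multiplication,
$\bc(w)=(w\wedge{}+\iota_w)\gt1$ for $w\in TN$, which is parallel and anticommutes
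with the first. We show that
\begin{equation}\label{eq:two}
  \ind D_E\overset{(1)}{=}\ind D'\overset{(2)}{=}\chi(N)\cdot\ind D_{F,E}.
\end{equation}

\medskip\noindent\textbf{Ad (1).}
Since $M$ is compact and $p$ is a regular value, there is a small open geodesic ball
$B$ around $p$ over which $f$ is a trivial fiber bundle. Thus $U=f^{-1}(B)$ is
identified with $B\times F\subset M'$, with $f$ as the projection and
$F=\{p\}\times F$. By (I2), we may deform the metric of $M$ without changing any
index in \eqref{eq:two}. After shrinking $B$, we can therefore assume that $M$ and
$M'$ induce the same metric on $U$.

Now \eqref{eq:restriction} identifies $S_E$ and $S'$ over $\{p\}\times F$, together
with $c$ and $\bc$. Extend this identification by parallel transport along the radial
geodesics of the slices $B\times\{y\}$. Both Clifford multiplications are parallel in
both bundles, so we obtain an even unitary bundle isomorphism
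\[
  \Phi\colon S_E|_U\longrightarrow S'|_U
\]
that commutes with $c$ and $\bc$.

Next, choose a vector field $\xi$ on $N$ whose zeros all lie in $B$. It exists because
a generic vector field has finitely many zeros, and a diffeomorphism of the connected
manifold $N$ moves these into $B$. Choose $\varphi\in C_c^\infty(B)$ that is positive
at the zeros of $\xi$. Dividing $\xi$ and $\varphi$ by $(\|\xi\|^2+\varphi^2)^{1/2}$,
we arrange that
\[
  \|\xi\|^2+\varphi^2=1 .
\]
Pull $\xi$ and $\varphi$ back to $M$ and $M'$. Extension by zero turns $\varphi\Phi$
into an operator $T\colon L^2(M,S_E)\to L^2(M',S')$. It commutes with $\bc(\xi)$, and
both $T^*T$ and $TT^*$ are multiplication by $\varphi^2$. On
$L^2(M,S_E)\oplus L^2(M',S')^{\mathrm{op}}$, consider the odd self-adjoint operators
\[
  \mathcal D=\begin{pmatrix}D_E&0\\0&-D'\end{pmatrix},\qquad
  V=\begin{pmatrix}\bc(\xi)&T^*\\T&-\bc(\xi)\end{pmatrix}.
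\]
Then $V$ preserves smooth sections, $V^2=\|\xi\|^2+\varphi^2=1$, and
\[
  \mathcal DV+V\mathcal D=
  \begin{pmatrix}
    D_E\,\bc(\xi)+\bc(\xi)D_E& D_ET^*-T^*D'\\
    TD_E-D'T& D'\,\bc(\xi)+\bc(\xi)D'
  \end{pmatrix}.
\]
The first-order terms cancel in every entry: on the diagonal because $\bc(\xi)$
anticommutes with $c$, and off the diagonal because $T$ commutes with $c$. Hence
$\mathcal DV+V\mathcal D$ is a bounded self-adjoint operator, say of norm $C$. For
smooth $u$ and $t>C$ we get
\[
  |(\mathcal D+tV)u|^2_{L^2}
  =|\mathcal Du|^2_{L^2}
   +t\,\langle(\mathcal DV+V\mathcal D)u,u\rangle_{L^2}+t^2|u|^2_{L^2}
  \geq t(t-C)\,|u|^2_{L^2}.
\]
By (I1), (I2) and (I3), in this order,
$\ind D_E-\ind D'=\ind\mathcal D=\ind(\mathcal D+tV)=0$.

\medskip\noindent\textbf{Ad (2).}
Let $\mathcal H\subset L^2(N,\Lambda TN)$ be the finite-dimensional space of harmonic
forms, and let $W=L^2(F,SF\otimes E|_F)$. The operator $D'$ respects the splitting
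\[
  L^2(M',S')=(\mathcal H\gt W)\oplus(\mathcal H^\perp\gt W).
\]
The two summands of $D'$ anticommute, so $D'^2=(d+d^*)^2\gt1+1\gt D_{F,E}^2$. On
$\mathcal H^\perp\gt W$ this is bounded below by the least positive eigenvalue of the
Hodge Laplacian, so this part has index zero by (I3). On $\mathcal H\gt W$ we have
$D'=1\gt D_{F,E}$. Take a homogeneous orthonormal basis of $\mathcal H$. Each even
basis vector contributes a copy of $D_{F,E}$ on $W$, and each odd one a copy of
$-D_{F,E}$ on $W^{\mathrm{op}}$. By (I1) and the Hodge theorem,
\[
  \ind D'=(\dim\mathcal H^{\mathrm{ev}}-\dim\mathcal H^{\mathrm{odd}})\cdot\ind D_{F,E}
  =\chi(N)\cdot\ind D_{F,E}.\qedhere
\]
\end{proof}

\section{Extremality and rigidity}\label{sec:rigidity}

Let $\Rc$ be the curvature operator of $N$ on $\Lambda^2TN$, normalized so that
$\langle\Rc(v\wedge w),v\wedge w\rangle$ is the sectional curvature for orthonormal
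$v,w$. In particular $\tr\Rc=\frac12\scal_N$. With
$L=\Lambda^2df\colon\Lambda^2TM\to f^*\Lambda^2TN$, define a smooth function on $M$ by
\begin{equation}\label{eq:h}
  h=\tfrac14\big(\scal_M-\scal_N\circ f\big)+\tfrac14\tr\big(\Rc(1-LL^*)\big).
\end{equation}

\begin{lem}[Goette--Semmelmann \cite{GS02}]\label{lem:GS}
If $\Rc\geq0$ and $E$ is flat, then every smooth section $u$ of $S_E$ satisfies
\[
  |D_Eu|^2_{L^2}\geq|\nabla u|^2_{L^2}+\int_Mh\,|u|^2 .
\]
\end{lem}

\begin{proof}
Extend $c$ and $\bc$ linearly to multivectors, sending a wedge product of orthonormal
vectors to the product of their Clifford multiplications. As $E$ is flat, the
Schr\"odinger--Lichnerowicz formula \cite[Theorems II.4.15 and II.8.17]{LM89} reads
\[
  D_E^2=\nabla^*\nabla+\tfrac14\scal_M+Q,\qquad
  Q=\tfrac12\sum_{i<j}c(e_i\wedge e_j)\,\bc\big(\Rc L(e_i\wedge e_j)\big).
\]
We estimate $Q$ at a fixed point. Since $\Rc\geq0$, we can write
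$\Rc=\sum_\alpha\langle\,\cdot\,,\omega_\alpha\rangle\omega_\alpha$ with $2$-vectors
$\omega_\alpha$. The operators $X_\alpha=c(L^*\omega_\alpha)$ and
$Y_\alpha=\bc(\omega_\alpha)$ are skew-adjoint and commute. Thus
$(X_\alpha-Y_\alpha)^2\leq0$, and
\[
  Q=\tfrac12\sum_\alpha X_\alpha Y_\alpha
  \geq\tfrac14\sum_\alpha\big(X_\alpha^2+Y_\alpha^2\big).
\]
For a $2$-vector $\eta$ one has $c(\eta)^2=-\|\eta\|^2+c(\eta\wedge\eta)$, and likewise
for $\bc$. The first Bianchi identity says that
$\sum_\alpha\omega_\alpha\wedge\omega_\alpha=0$. Applying $\Lambda^4(df^*)$ gives
$\sum_\alpha L^*\omega_\alpha\wedge L^*\omega_\alpha=0$ as well. Therefore
\[
  Q\geq-\tfrac14\sum_\alpha\big(\|L^*\omega_\alpha\|^2+\|\omega_\alpha\|^2\big)
  =-\tfrac14\big(\tr(\Rc LL^*)+\tr\Rc\big)=h-\tfrac14\scal_M .\qedhere
\]
\end{proof}

Theorem~\ref{thmA} is the case $E=\mathcal L$ of our last result.

\begin{thm}\label{thm:rigidity}
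Let $f\colon M\to N$ be an area non-increasing spin map of closed connected Riemannian
manifolds with $\Rc\geq0$ and $\scal_M\geq\scal_N\circ f$. Assume that
$\chi(N)\cdot\ind D_{F,E}\neq0$ for some regular fiber $F$ and some flat bundle $E$ of
finitely generated projective Hilbert $A$-modules. Then $\scal_M=\scal_N\circ f$, and
$f$ is a Riemannian submersion in the cases \textup{(a)} and \textup{(b)} of
Theorem~\ref{thmA}.
\end{thm}

\begin{proof}
At a point $x\in M$, choose an orthonormal eigenbasis $\be_1,\dots,\be_n$ of
$df\,df^*$ on $T_{f(x)}N$, with eigenvalues $\lambda_1\geq\dots\geq\lambda_n\geq0$.
These are squares of singular values of $df$, so $\lambda_i\lambda_j\leq1$ for
$i\neq j$ because $f$ is area non-increasing. Let $K_{ij}\geq0$ be the sectional
curvature of the plane spanned by $\be_i$ and $\be_j$. Then \eqref{eq:h} becomes
\begin{equation}\label{eq:terms}
  4h=\big(\scal_M-\scal_N\circ f\big)+\sum_{i<j}K_{ij}(1-\lambda_i\lambda_j),
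\end{equation}
and every term on the right is non-negative.

Suppose that $h\not\equiv0$. Lemmas~\ref{lem:GS} and~\ref{lem:gap} give
$|D_Eu|^2_{L^2}\geq\varepsilon|u|^2_{L^2}$ for all smooth $u$, so $\ind D_E=0$ by
(I3). This contradicts Theorem~\ref{thm:index}. Hence every term in \eqref{eq:terms}
vanishes at every point. That is, $\scal_M=\scal_N\circ f$ and
\begin{equation}\label{eq:equality}
  \lambda_i\lambda_j=1\quad\text{whenever } i\neq j\text{ and }K_{ij}>0 .
\end{equation}

We claim that $\lambda_1\leq1$ in both cases. In case (b) this is the assumption on
$f$. In case (a), if $\lambda_1>1$, then $\lambda_j<1$ for all $j\geq2$, and
\eqref{eq:equality} forces $K_{ij}=0$ for $2\leq i<j$. But then
$\scal_N=2\Ric_N(\be_1,\be_1)$ at $f(x)$, which (a) excludes.

Finally, $\Ric_N>0$ in both cases, so for each $i$ there is a $j\neq i$ with
$K_{ij}>0$. From $\lambda_i\lambda_j=1$ and $\lambda_i,\lambda_j\leq1$ we obtain
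$\lambda_i=1$. Thus $df\,df^*=\mathrm{id}$ everywhere, which means that $f$ is a
Riemannian submersion.
\end{proof}

\end{document}
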